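\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title[Intervals of constant sign in the Piltz divisor problem]{Intervals of constant sign for the error term in the Piltz divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N37, 11M06}
\keywords{Divisor function, sign changes, short intervals, limiting distribution, shifted moments}

\begin{document}

\begin{abstract}
Let $\Delta_k(x)$ be the error term in the asymptotic formula for $\sum_{n\le x}d_k(n)$. Assuming the Riemann hypothesis, we prove for each $k\ge3$ that almost all subintervals of $[X,2X]$ of length $H=o(X^{1-1/k}(\log X)^{-k^2-1})$ contain no sign change of $\Delta_k$. For either sign and any fixed $\lambda\ge0$, the largest number of disjoint subintervals of length $H$ on which $\pm\Delta_k(x)>\lambda x^{1/2-1/(2k)}$ is asymptotic to a positive constant times $X/H$. This improves the number, the length and the level in a theorem of Baluyot and Castillo. The same conclusions hold unconditionally for $k=2$ and $H=o(\sqrt X)$, so that Tong's theorem on sign changes is sharp up to a constant in this case, and for $k=3,4$ with $H$ as large as a power of $X$ exceeding $\sqrt X$. Our first ingredient is a limiting distribution for $\Delta_k$. The second is a collection of bounds for its oscillation, derived from shifted moments of $\zeta(s)$ and from recent large value estimates.
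\end{abstract}

\maketitle

\section{Introduction and results}

Fix an integer $k\ge2$, write $\zeta^k(s)=\sum_n d_k(n)n^{-s}$, and put
\[
\Delta_k(x):=\sum_{n\le x}d_k(n)-\operatorname*{Res}_{s=1}\frac{\zeta^k(s)x^s}{s},\qquad \kappa:=\frac12-\frac1{2k}.
\]
The typical size of $\Delta_k(x)$ is expected to be $x^\kappa$. By a theorem of Tong~\cite{TongI}, every interval $[X,X+\beta_kX^{1-1/k}]$ with $X$ large contains a sign change of $\Delta_k$, where $\beta_k$ is a constant. We ask how long an interval without a sign change can be, and how many such intervals there are.

For $k=2$, Heath-Brown and Tsang~\cite{HBT} found $\gg\sqrt X\log^5X$ disjoint such intervals in $[X,2X]$, of length $\gg\sqrt X(\log X)^{-5}$. For $k=3$, Cao, Tanigawa and Zhai~\cite{CTZ} found $X^{1/2-\varepsilon}$ intervals of length $X^{1/2-\varepsilon}$. These are the unconditional lengths recorded in Zhai's recent survey~\cite{Zhai}. For general $k\ge3$, Baluyot and Castillo~\cite{BC} showed on the Riemann hypothesis (RH) that there are at least $X^{\frac1{k(k-1)}-\varepsilon}$ disjoint intervals, of length $\gg_\varepsilon X^{1-1/k}(\log X)^{-k^2-2}$, on which $|\Delta_k(x)|>(\frac12C_k-\varepsilon)x^\kappa$. Here
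\[
C_k^2=\frac1{2\pi^2k}\sum_{n=1}^\infty\frac{d_k^2(n)}{n^{1+1/k}}.
\]
For $k=3$ they raised the number of intervals to $X^{1/3-\varepsilon}$. For $k\ge4$, the proportion of $[X,2X]$ that their intervals are shown to cover is a negative power of $X$.

We obtain an asymptotic formula for the number of intervals. It holds for longer intervals, at every level, and with the sign prescribed. Let $\mathcal N_k^\pm(X,H;\lambda)$ be the largest number of disjoint half-open subintervals of $[X,2X]$ of length $H$ throughout which $\pm\Delta_k(x)>\lambda x^\kappa$. Let $q$ run over the $k$-free positive integers, let the $\theta_q$ be independent and uniform on $[0,1]$, and define
\begin{equation}\label{model}
\mathbb F_k:=\sum_q\mathbb X_q,\qquad
\mathbb X_q:=\frac1{\pi\sqrt k}\sum_{m=1}^\infty\frac{d_k(qm^k)}{(qm^k)^{1-\kappa}}\cos\Big(2\pi m\theta_q+\frac{(k-3)\pi}4\Big).
\end{equation}
The series for $\mathbb F_k$ converges in mean square and has variance $C_k^2$. Put $p_k^\pm(\lambda):=\mathbb P(\pm\mathbb F_k>\lambda)$. By Lemma~\ref{lem:density} below, $p_k^\pm(\lambda)>0$ for every $\lambda$, and $p_k^+(0)+p_k^-(0)=1$.

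\begin{thm}\label{thm:RH}
Assume the Riemann hypothesis, let $k\ge3$, and let $H=H(X)\ge1$ satisfy
\[
H=o\big(X^{1-\frac1k}(\log X)^{-k^2-1}\big)\qquad(X\to\infty).
\]
Then, for each fixed $\lambda\ge0$ and each choice of sign,
\begin{equation}\label{asymp}
\mathcal N_k^\pm(X,H;\lambda)\sim p_k^\pm(\lambda)\frac XH .
\end{equation}
Moreover, the set of $x\in[X,2X]$ for which $\Delta_k$ changes sign in $[x,x+H]$ has measure $o(X)$.
\end{thm}

A statement of this kind, valid for every function $H=o(H_0)$, also covers $H=cH_0$ with $c$ a small constant. Indeed, given $\lambda$ and $\eta>0$, there is a $c>0$ such that the ratio of the two sides of \eqref{asymp} is within $\eta$ of $1$ whenever $X$ is large and $1\le H\le cH_0$. Otherwise we could choose counterexamples with $X_j\to\infty$ and $H_j\le H_0(X_j)/j$. Thus Theorem~\ref{thm:RH} provides $\gg X^{1/k}(\log X)^{k^2+1}$ intervals of length $\gg X^{1-1/k}(\log X)^{-k^2-1}$.

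For shorter intervals it is enough to know, for a suitable $\delta\ge0$, that
\begin{equation}\label{moment}
\int_0^U|\zeta(\tfrac12+\delta+it)|^{2k}\,dt\ll_\varepsilon U^{1+\varepsilon}\qquad(U\ge1,\ \varepsilon>0).
\end{equation}

\begin{thm}\label{thm:LH}
Suppose that \eqref{moment} holds with $0\le\delta<1/(2k)$, and fix $\xi>0$. Then the conclusions of Theorem~\ref{thm:RH} hold for $1\le H\le X^{1-\frac1k-2\delta-\xi}$. In particular, on the Lindel\"of hypothesis they hold for $1\le H\le X^{1-\frac1k-\xi}$.
\end{thm}

For small $k$ we need no hypothesis. Here we use estimates from a recent preprint of de Faveri and Pandey~\cite{dFP}.

\begin{thm}\label{thm:small}
The conclusions of Theorem~\ref{thm:RH} hold unconditionally in each of the following cases, where $H\ge1$:
\begin{enumerate}
\item[(i)] $k=2$ and $H=o(\sqrt X)$;
\item[(ii)] $k=3$ and $H\le X^{23/45-\xi}$, for any fixed $\xi>0$;
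\item[(iii)] $k=4$ and $H\le X^{1/2+c_0}$, for a certain absolute constant $c_0>0$.
\end{enumerate}
\end{thm}

Part (i) removes all the logarithms from the theorem of Heath-Brown and Tsang. Together with Tong's theorem, it shows that the longest subinterval of $[X,2X]$ without a sign change of $\Delta_2$ has length $\asymp\sqrt X$. Part (ii) improves the exponent $1/2$ of \cite{CTZ}. For part (iii) we show that \eqref{moment} holds for $k=4$ with some $\delta<1/8$. This also yields the mean square formula $X^{-1}\int_X^{2X}x^{-3/4}\Delta_4(x)^2\,dx\to C_4^2$, which Tong~\cite{TongIII} obtained conditionally.

One would like to have \eqref{asymp} for all $H=o(X^{1-1/k})$ and all $k$. We have not proved this for any $k\ge3$, even on RH. The following heuristic, which is not used below, suggests an obstacle. For $k\ge4$, RH is not known to exclude an abrupt change of size $x_0^{1/2}$ in $\Delta_k$ near a point $x_0$. By multiplicativity one would expect it to recur near the multiples of $x_0$. Around $X=x_0^{k/(k-1)}$ this would give changes of size $X^\kappa$ spaced $X^{1-1/k}$ apart. We can nevertheless reach Tong's length if a thin subset of each interval is disregarded.

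\begin{thm}\label{thm:tong}
Suppose that $k\in\{3,4\}$, or that $k\ge5$ and the Lindel\"of hypothesis is true. Fix $\lambda\ge0$ and a sign. There are $c_1,c_2>0$ such that, for large $X$, the interval $[X,2X]$ contains $\gg X^{1/k}$ disjoint subintervals of length $c_1X^{1-1/k}$, in each of which $\pm\Delta_k(x)>\lambda x^\kappa$ outside a set of measure at most $X^{1-1/k-c_2}$.
\end{thm}

The method of \cite{BC} leads to the unconditional exponent $1-\frac1k-2\delta$, which deteriorates as $k$ grows when the known values of $\delta$ are inserted. Our next theorem shows that the best exponent in Tong's theorem nevertheless tends to $1$.

\begin{thm}\label{thm:large}
Let $0<\xi<1/2$. Unconditionally, for every sufficiently large $k$ there are arbitrarily large $x$ such that $\Delta_k$ has no sign change in $[x,x+x^{1-\xi}]$.
\end{thm}

Our proof gives no effective bound for how large $k$ must be.

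The arguments of \cite{HBT,BC} compare the second moment of $\Delta_k$ with a higher moment, and the loss in the number of intervals in \cite{BC} comes from the fourth moment. We use instead the limiting distribution of $x^{-\kappa}\Delta_k(x)$, following Heath-Brown~\cite{HB92}, who established it for $k=2,3$. This requires only an approximation in mean square, which we prove under the condition $\delta<1/(2k)$ familiar from Tong's work~\cite{TongIII}. The gain in length in Theorem~\ref{thm:RH} comes from the estimate behind the following result.

\begin{thm}\label{thm:var}
Assume the Riemann hypothesis. If $k\ge2$, $X\ge2$ and $1\le h\le X$, then
\[
\frac1X\int_X^{2X}\big(\Delta_k(x+h)-\Delta_k(x)\big)^2\,dx\ll_k h\Big(\log\frac{2X}h\Big)^{k^2-1}.
\]
\end{thm}

For $h=X^\vartheta$ with $0<\vartheta<1-1/k$, this is the order of magnitude conjectured by Keating, Rodgers, Roditty-Gershon and Rudnick~\cite{KRRR}. Baluyot and Castillo proved the bound with exponent $k^2$, and pointed out that the exponent $k^2-1$ would lengthen their intervals by a factor $\log X$. We localize in $x$ before expanding the square, and then apply Curran's bound for shifted moments~\cite{Curran}, which builds on work of Harper~\cite{Harper} and of Ng, Shen and Wong~\cite{NSW}. Szab\'o~\cite{Szabo} used shifted moments in a similar way to bound moments of character sums.

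Sections~\ref{sec:notation} and~\ref{sec:lemmata} contain notation and preliminary lemmas. Section~\ref{sec:dist} treats the limiting distribution. In Section~\ref{sec:osc} we bound the oscillation of $\Delta_k$ and prove Theorem~\ref{thm:var}. Section~\ref{sec:eighth} supplies the moment bound needed for $k=4$, and Section~\ref{sec:voronoi} deals with intervals of Tong's length. The remaining theorems are deduced in Section~\ref{sec:main}.

\section{Notations and conventions}\label{sec:notation}

We write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. The positive number $\varepsilon$ may be taken as small as we please and need not be the same at each occurrence. Implied constants may depend on $k,\delta,\lambda,\xi,\varepsilon$, on fixed lines of integration and on fixed smooth weights. A sum $\sum_U$ runs over $U=1,2,4,\dots$.

For $1\le H\le X$ and a function $f$ on $[X,3X]$, put
\[
\|f\|^2:=\frac1X\int_X^{2X}|f(x)|^2\,dx,\qquad \omega f(x):=\sup_{0\le h\le H}|f(x+h)-f(x)|.
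\]
A function depending on $X$ \emph{tends to $0$ in measure} if, for each $\eta>0$, its absolute value exceeds $\eta$ only on a subset of $[X,2X]$ of measure $o(X)$. Its \emph{distribution} is taken with $x$ uniform on $[X,2X]$. We set
\[
F(x):=x^{-\kappa}\Delta_k(x),\qquad
F_N(x):=\frac1{\pi\sqrt k}\sum_{n\le N}\frac{d_k(n)}{n^{1-\kappa}}\cos\Big(2\pi k(nx)^{1/k}+\frac{(k-3)\pi}4\Big).
\]

Fix a smooth $\phi\ge0$, supported in $[-1,1]$ and of integral $1$. For $T\ge1$ define
\[
A_Tf(x):=\int\phi(u)f(xe^{u/T})\,du,\qquad\Phi(z):=\int\phi(u)e^{uz}\,du.
\]
For $0\le\sigma\le2$ and every $j\ge0$ we have
\begin{equation}\label{Phi}
\Phi(s/T)\ll_j(1+|t|/T)^{-j},\qquad\Phi(s/T)-1\ll\min(1,|s|/T).
\end{equation}
Finally, $\chi$ is defined by $\zeta(s)=\chi(s)\zeta(1-s)$. When \eqref{moment} is assumed with $0\le\delta<1/(2k)$, we put
\[
\rho:=\frac12\Big(\frac1{2k}-\delta\Big),\qquad\text{so that}\quad 0<\rho\le\frac1{4k}.
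\]

\section{Lemmata}\label{sec:lemmata}

We begin with a smoothed form of Perron's formula.

\begin{lem}\label{lem:perron}
If $0<\sigma<1$, $T\ge1$ and $x>0$, then
\[
A_T\Delta_k(x)=\frac1{2\pi i}\int_{(\sigma)}\zeta^k(s)\Phi(s/T)\frac{x^s}s\,ds.
\]
If $1\le T\le X\le x\le3X$, then $\Delta_k(x)=A_T\Delta_k(x)+O(X^{1+\varepsilon}/T)$.
\end{lem}

\begin{proof}
By Mellin inversion, the same integral on the line $\sigma=2$ equals $A_T$ applied to $\sum_{n\le x}d_k(n)$. Move the line to the left, using \eqref{Phi}. The residue at $s=1$ is $A_T$ applied to the main term, which proves the formula. The last assertion follows from $d_k(n)\ll n^\varepsilon$.
\end{proof}

The next lemma is a version of a well-known inequality of Gallagher.

\begin{lem}\label{lem:fejer}
If $\nu$ is a finite complex measure on $\mathbb R$ and $I$ is an interval of length $L$, then
\[
\int_I\Big|\int e^{itu}\,d\nu(t)\Big|^2du\ll L\iint_{|t-v|\le1/L}d|\nu|(t)\,d|\nu|(v).
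\]
\end{lem}

\begin{proof}
Let $u_0$ be the midpoint of $I$ and $z=(u-u_0)/(2L)$. Majorize the indicator of $I$ by $2(\sin z/z)^2$ and expand the square. The Fourier transform of the majorant is $O(L)$ and is supported in $[-1/L,1/L]$.
\end{proof}

We also need a quantitative form of Carlson's mean value theorem (compare \cite[\S7.9]{Tit}).

\begin{lem}\label{lem:carlson}
Assume \eqref{moment} with $0\le\delta<1/(2k)$, and fix $\alpha$ with $\frac12+\delta+\rho\le\alpha<1$. Put $R_N(w):=\zeta^k(w)-\sum_{n\le N}d_k(n)n^{-w}$. Then, for $N,U\ge1$,
\[
\int_{-U}^U|R_N(\alpha+it)|^2\,dt\ll UN^{-\rho}+N^2.
\]
\end{lem}

\begin{proof}
First let $U\ge N$ and $w=\alpha+it$ with $U\le t\le2U$. In the identity
\[
\sum_nd_k(n)n^{-w}e^{-n/U}=\frac1{2\pi i}\int_{(2)}\zeta^k(w+z)\Gamma(z)U^z\,dz,
\]
move the line to $\operatorname{Re}z=\frac12+\delta-\alpha\in(-\frac12,-\rho]$. The pole at $z=0$ gives $\zeta^k(w)$, and the pole at $z=1-w$ gives $O(1/U)$. By \eqref{moment} and Minkowski's inequality, the new integral has mean square $O(U^{-2\rho+\varepsilon})$ over $U\le t\le2U$. The mean value theorem for Dirichlet series therefore gives
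\[
\frac1U\int_U^{2U}|R_N(\alpha+it)|^2dt\ll U^{-\rho}+\sum_n\Big(1+\frac nU\Big)\frac{d_k^2(n)}{n^{2\alpha}}\big(e^{-n/U}-1_{n\le N}\big)^2.
\]
The $n$th term is $\ll n^{-1-2\rho+\varepsilon}\min(1,n/N)^2$, so the right side is $O(N^{-\rho})$. Summing dyadically accounts for $|t|\ge N$.

The case $N=1$ shows that $\int_{-U}^U|\zeta(\alpha+it)|^{2k}dt\ll U$. Since also $\sum_{n\le N}d_k(n)n^{-\alpha}\ll N^{1/2}$, the range $|t|\le N$ contributes $O(N^2)$.
\end{proof}

The following asymptotic formula for the Vorono\"{\i} kernel is classical.

\begin{lem}\label{lem:kernel}
Let $J(y):=\frac1{2\pi i}\int_{(3/4)}\chi^k(s)y^ss^{-1}ds$. For $y\ge1$,
\[
J(y)=\frac{y^\kappa}{\pi\sqrt k}\cos\Big(2\pi ky^{1/k}+\frac{(k-3)\pi}4\Big)+O\big(y^{\kappa-\frac1{4k}}\big).
\]
\end{lem}

\begin{proof}
The integral converges absolutely, so $J$ is continuous and $J=\lim_{T\to\infty}A_TJ$. The integral for $A_TJ$ has the extra factor $\Phi(s/T)$, and we move it to $\sigma=\kappa-\frac1{4k}>0$. For $t\ge1$, Stirling's formula gives $\chi^k(s)y^s/s=y^\sigma a(t)e^{i\varphi(t)}$, where
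\[
\varphi(t)=t\log y-kt\log\frac t{2\pi e},\qquad
a(t)=\frac{e^{ik\pi/4}}{it}\Big(\frac t{2\pi}\Big)^{k(\frac12-\sigma)}\big(1+O(1/t)\big).
\]
The $j$th derivative of $a(t)\Phi(s/T)$ is $O_j(t^{k(1/2-\sigma)-1-j})$, uniformly in $T$. We have $\varphi'(t)=k\log(t_0/t)$ with $t_0=2\pi y^{1/k}$.

Apply a smooth dyadic partition of unity. The piece with $|t|\le2$ is $O(y^\sigma)$. A piece with $t\asymp U$ and $|\log(t/t_0)|\gg1$ is $O(y^\sigma/U)$ by repeated integration by parts. In the remaining part, where $t\asymp t_0$, let $T\to\infty$ and apply stationary phase. As $\varphi(t_0)=kt_0$ and $\varphi''(t_0)=-k/t_0$, this part is
\[
\frac{y^\sigma a(t_0)}{2\pi}\Big(\frac{2\pi t_0}k\Big)^{1/2}e^{i(kt_0-\pi/4)}\big(1+O(1/t_0)\big)
=\frac{y^\kappa}{2\pi\sqrt k}e^{i(kt_0+(k-3)\pi/4)}+O(y^{\kappa-1/k}).
\]
Negative $t$ contribute the complex conjugate.
\end{proof}

The argument for the last lemma of this section follows \cite{HB92}.

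\begin{lem}\label{lem:density}
The random variable $\mathbb F_k$ has a real-analytic density. Consequently the functions $p_k^\pm$ are continuous and strictly positive, and $p_k^+(0)+p_k^-(0)=1$.
\end{lem}

\begin{proof}
The variables $\mathbb X_q$ are independent and have mean zero. For a prime $p$, put $a_p=p^{\kappa-1}$. Since $d_k(pm^k)\le kd_k(m^k)$ and $k(1-\kappa)>1$, we have $|\mathbb X_p|\ll a_p$. By orthogonality, the term $m=1$ gives $\mathbb E\mathbb X_p^2\gg a_p^2$. Taylor's formula now provides $b,b'>0$ such that $|\mathbb Ee^{iu\mathbb X_p}|\le1-b'$ whenever $b/2\le|u|a_p\le b$.

For large $|u|$, this condition is met by $\gg|u|^{1/(1-\kappa)}/\log|u|\gg|u|$ primes. Hence $\mathbb Ee^{iu\mathbb F_k}$ decays exponentially. By Fourier inversion, $\mathbb F_k$ has a density that is holomorphic in a strip about the real axis. Such a density cannot vanish on an interval.
\end{proof}

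\section{The distribution of \texorpdfstring{$\Delta_k(x)$}{the error term}}\label{sec:dist}

In this section we assume \eqref{moment} with $0\le\delta<1/(2k)$. We apply Plancherel's theorem on two different lines, one for the frequencies below $X^{1/k}$ and one for those above.

\begin{lem}\label{lem:approx}
If $1\le N\le X^{\rho/2}$, then $\|F-F_N\|^2\ll N^{-\rho}$.
\end{lem}

\begin{proof}
Let $E(x):=\Delta_k(x)-\sum_{n\le N}d_k(n)J(nx)/n$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{EF}
x^{-\kappa}E(x)=F(x)-F_N(x)+O\big(N^{1/2}X^{-\frac1{4k}}\big)\qquad(X\le x\le2X).
\end{equation}
By Lemma~\ref{lem:perron} and the functional equation, for $0<\sigma<1$ we have
\[
A_TE(x)=\frac1{2\pi i}\int_{(\sigma)}G(s)\Phi(s/T)x^s\,ds,\qquad G(s):=\frac{\chi^k(s)R_N(1-s)}s.
\]
Stirling's formula gives $|G(s)|^2\ll(1+|t|)^{-1-2k(\sigma-\kappa)}|R_N(1-s)|^2$. Lemma~\ref{lem:carlson} applies with $\alpha=1-\sigma$ on both of the lines $\sigma=\kappa\pm\rho$.

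Take $T=X^{1/k}$, so that $T^{2k\rho}=X^{2\rho}$, and recall that $0<2k\rho\le\frac12$. Plancherel's theorem on $\sigma=\kappa-\rho$ gives
\[
\|x^{-\kappa}A_TE\|^2\ll X^{-2\rho}\sum_U\frac{U^{2k\rho-1}}{(1+U/T)^2}\big(UN^{-\rho}+N^2\big)\ll N^{-\rho}+N^2X^{-2\rho}.
\]
For $T'\ge T$, \eqref{Phi} shows that $\Phi(s/T')-\Phi(s/T)\ll\min(1,|s|/T)$. Plancherel's theorem on $\sigma=\kappa+\rho$ therefore gives
\begin{align*}
\|x^{-\kappa}(A_{T'}E-A_TE)\|^2&\ll X^{2\rho}\sum_UU^{-2k\rho-1}\min(1,U/T)^2\big(UN^{-\rho}+N^2\big)\\
&\ll N^{-\rho}+N^2/T,
\end{align*}
uniformly in $T'$. As $T'\to\infty$ we have $A_{T'}E(x)\to E(x)$ for every non-integer $x$. By Fatou's lemma and \eqref{EF},
\[
\|F-F_N\|^2\ll N^{-\rho}+N^2X^{-2\rho}\ll N^{-\rho}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:dist}
As $X\to\infty$, the distribution of $F$ converges to that of $\mathbb F_k$, and $\|F\|\to C_k$.
\end{lem}

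\begin{proof}
Each $n$ is uniquely of the form $qm^k$ with $q$ $k$-free. The numbers $q^{1/k}$ are linearly independent over $\mathbb Q$ by a theorem of Besicovitch~\cite{Bes}, and $X^{-1}\int_X^{2X}e(\beta x^{1/k})dx\to0$ for each real $\beta\ne0$. By Weyl's criterion, any finite collection of the quantities $k(qx)^{1/k}$ becomes jointly equidistributed modulo $1$.

Hence, for fixed $N$, the distribution and the mean square of $F_N$ converge to those of the part of \eqref{model} with $qm^k\le N$. That part tends to $\mathbb F_k$ in mean square as $N\to\infty$. Both assertions now follow from Lemma~\ref{lem:approx}, on letting first $X$ and then $N$ tend to infinity.
\end{proof}

\section{The oscillation of \texorpdfstring{$\Delta_k(x)$}{the error term} in short intervals}\label{sec:osc}

For fixed $0<\sigma<1$ and for $U\ge1$, define
\[
B_\sigma(U):=\frac1U\iint_{\substack{|t|,|v|\le U\\|t-v|\le1}}|\zeta(\sigma+it)\zeta(\sigma+iv)|^k\,dt\,dv .
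\]
By the inequality of the means,
\begin{equation}\label{Btriv}
B_\sigma(U)\ll\frac1U\int_0^U|\zeta(\sigma+it)|^{2k}\,dt.
\end{equation}
On the critical line, \eqref{Btriv} wastes a logarithm.

\begin{lem}\label{lem:B}
On RH we have $B_{1/2}(U)\ll(\log2U)^{k^2-1}$.
\end{lem}

\begin{proof}
On RH, the case of two shifts in \cite[Theorem~1.1]{Curran} states that, for large $V$ and $|a|\le V/2$,
\[
\int_V^{2V}|\zeta(\tfrac12+it)\zeta(\tfrac12+it+ia)|^k\,dt\ll V(\log V)^{k^2/2}\Big|\zeta\Big(1+\frac1{\log V}+ia\Big)\Big|^{k^2/2}.
\]
For $|a|\le1$ the last factor is $\ll\min(\log V,1/|a|)^{k^2/2}$. Since $k^2/2>1$, its integral over $|a|\le1$ is $O((\log V)^{k^2/2-1})$. Now sum over dyadic $V\le U$, and treat negative $t$ by conjugation.
\end{proof}

\begin{lem}\label{lem:osc}
If $1\le h,H\le X$ and $T\ge1$, then
\begin{align}
\|A_T\Delta_k(\cdot+h)-A_T\Delta_k\|&\ll X^\sigma\sum_UB_\sigma(U)^{1/2}\min\Big(U^{-1/2},\frac{hU^{1/2}}X\Big),\label{incr}\\
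\|\omega A_T\Delta_k\|&\ll H^{1/2}X^{\sigma-1/2}\sum_U\frac{B_\sigma(U)^{1/2}}{(1+U/T)^2}.\label{maxl}
\end{align}
\end{lem}

\begin{proof}
Write $A_T\Delta_k=\sum_Uf_U$, where $f_U$ is the part of the integral in Lemma~\ref{lem:perron} with $U/2<|t|\le U$, or with $|t|\le1$ if $U=1$. Let $\|f\|_*^2=X^{-1}\int_X^{3X}|f|^2$ and $b_U=B_\sigma(U)^{1/2}(1+U/T)^{-2}$. On the range of integration of $f_U$ we have $|s|\asymp U$. Lemma~\ref{lem:fejer}, with $u=\log x$ and $L=\log3$, gives
\[
\|f_U\|_*\ll X^\sigma U^{-1/2}b_U,\qquad\|f_U'\|_*\ll X^{\sigma-1}U^{1/2}b_U .
\]
Since $\|f_U(\cdot+h)-f_U\|\le\min(2\|f_U\|_*,h\|f_U'\|_*)$, we obtain \eqref{incr}.

If $U\le X/H$, the inequality $\omega f_U(x)\le\int_x^{x+H}|f_U'|$ yields
\[
\|\omega f_U\|^2\le H^2\|f_U'\|_*^2\ll HX^{2\sigma-1}b_U^2.
\]
If $U>X/H$, we use instead
\[
\max_{[x,x+H]}|f_U|^2\le\frac1H\int_x^{x+H}|f_U|^2+2\int_x^{x+H}|f_Uf_U'|.
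\]
Averaging over $x$ gives
\[
\|\omega f_U\|^2\ll\|f_U\|_*^2+H\|f_U\|_*\|f_U'\|_*\ll HX^{2\sigma-1}b_U^2.
\]
Minkowski's inequality now proves \eqref{maxl}.
\end{proof}

To prove Theorem~\ref{thm:var}, take $\sigma=\frac12$ and $T=X^3$. For $X\le x\le3X$, the difference $\Delta_k(x)-A_T\Delta_k(x)$ is $O(1/X)$ unless $x$ is within $O(X^{-2})$ of an integer, in which case it is $O(X^\varepsilon)$. Its mean square is therefore $O(1/X)$. By Lemma~\ref{lem:B}, the right side of \eqref{incr} is
\[
\ll X^{1/2}\sum_U(\log2U)^{\frac{k^2-1}2}\min\Big(U^{-1/2},\frac{hU^{1/2}}X\Big)\ll h^{1/2}\Big(\log\frac{2X}h\Big)^{\frac{k^2-1}2}.
\]
This proves Theorem~\ref{thm:var}.

We record two consequences of \eqref{maxl} and Lemma~\ref{lem:perron}. On RH, the choice $\sigma=\frac12$, $T=X$ and Lemma~\ref{lem:B} give
\begin{equation}\label{oscRH}
\|\omega\Delta_k\|^2\ll H(\log X)^{k^2+1}+X^\varepsilon .
\end{equation}
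If instead $\int_0^U|\zeta(\sigma+it)|^{2k}dt\ll_\varepsilon U^{1+a+\varepsilon}$ for some $0<\sigma<1$ and $0\le a\le1$, then \eqref{Btriv} gives
\begin{equation}\label{oscgen}
\|\omega\Delta_k\|^2\ll X^\varepsilon\big(HX^{2\sigma-1}T^a+X^2T^{-2}\big)\qquad(1\le T\le X).
\end{equation}

\section{The eighth moment of \texorpdfstring{$\zeta(s)$}{zeta}}\label{sec:eighth}

For $k=2$, the classical fourth moment bound gives \eqref{moment} with $\delta=0$. By work of Heath-Brown (see \cite{HB81} and \cite[\S7.22]{Tit}), one may take $\delta=1/12$ for $k=3$ and $\delta=1/8$ for $k=4$. The last value just fails the condition $\delta<1/(2k)$. We follow the classical route through large values and insert two recent advances.

First, de Faveri and Pandey~\cite[Theorems~1.1 and~1.2]{dFP} prove that, for some absolute $0<\gamma<1$,
\begin{equation}\label{dFPmom}
\int_0^T|\zeta(\tfrac12+it)|^6dt\ll T^{\frac{37}{30}+\varepsilon},\qquad
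\int_0^T|\zeta(\tfrac12+it)|^{12}dt\ll T^{2-\gamma+\varepsilon}.
\end{equation}
Second, let $|b_n|\le1$ and $N\le T$, and suppose that $|\sum_{N<n\le2N}b_nn^{-it}|\ge N^\alpha$ at $\mathcal R$ points of $[T,2T]$ spaced at least $1$ apart. Then
\begin{align}
\mathcal R&\ll T^\varepsilon\big(N^{2-2\alpha}+TN^{4-6\alpha}\big),\label{hux}\\
\mathcal R&\ll T^\varepsilon\big(N^{2-2\alpha}+N^{18/5-4\alpha}+TN^{12/5-4\alpha}\big),\label{gm1}
\end{align}
and, provided that $N\ge T^{5/6}$ and $\alpha\ge7/10$,
\begin{equation}\label{gm2}
\mathcal R\ll T^\varepsilon\big(N^{2-2\alpha}+T^{1/2}N^{3-4\alpha}+T^{(30\alpha-21)/5}N^{(46-60\alpha)/5}\big).
\end{equation}
Here \eqref{hux} is the classical estimate of Huxley~\cite{Hux}, while \eqref{gm1} and \eqref{gm2} are Theorem~1.1 and Proposition~12.1 of Guth and Maynard~\cite{GM}.

\begin{lem}\label{lem:eighth}
Let $c=\gamma/16$. Then \eqref{moment} holds with $k=4$ and $\delta=(1-c)/8$.
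\end{lem}

\begin{proof}
Truncating the Dirichlet series smoothly at a point of size $T^2$ and using a dyadic partition of unity, we have for $T\le t\le2T$ that
\[
\zeta(\tfrac12+\delta+it)=\sum_{M\le T^2}M^{-\delta}Z_M(t)+O(1),\qquad Z_M(t):=\sum_n\frac{w(n/M)}{n^{1/2+it}}.
\]
Here $M=1,2,4,\dots$, and $w$ is a fixed smooth function supported in $[\frac12,2]$. It suffices to prove that
\begin{equation}\label{ZM}
\int_T^{2T}|Z_M(t)|^8dt\ll T^{1+\varepsilon}M^{1-c}.
\end{equation}
By Mellin inversion,
\[
Z_M(t)\ll1+\int|\zeta(\tfrac12+it+iv)|(1+|v|)^{-10}dv.
\]
So the fourth and twelfth moments of $Z_M$ over $[T,2T]$ are $O(T^{1+\varepsilon})$ and $O(T^{2-\gamma+\varepsilon})$. Its eighth moment is then $O(T^{(3-\gamma)/2+\varepsilon})$, which gives \eqref{ZM} if $M\ge T^{1/2-\gamma/4}$. Bounded $M$ are trivial.

Suppose that $M$ is large and $M<T^{1/2-\gamma/4}$. By the fourth moment, the set on which $|Z_M|^4\le M^{1-c}$ makes an acceptable contribution. Let $V^4\ge M^{1-c}$, and let $\mathcal M$ be the measure of the set of $t\in[T,2T]$ with $V<|Z_M(t)|\le2V$. We claim that
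\begin{equation}\label{claim}
\mathcal MV^8\ll T^\varepsilon\big(M^2V^4+TM^{1-c}\big).
\end{equation}
The function $MT^{-\varepsilon}Z_M^2$ is a sum of $O(1)$ Dirichlet polynomials with bounded coefficients over dyadic ranges $N\asymp M^2$. We may therefore bound $\mathcal M$ by \eqref{hux}--\eqref{gm2}, with $N^\alpha\asymp MV^2T^{-\varepsilon}$. There are three cases.

If $V^4\ge M^{1+c}$, then \eqref{hux} gives $\mathcal MV^8\ll T^\varepsilon(M^2V^4+TM^2V^{-4})$, which is sufficient.

If $N\le T^{5/6}$, then \eqref{gm1} gives $\mathcal MV^8\ll T^\varepsilon(M^2V^4+TM^{4/5})$, which is also sufficient.

In the remaining case $N>T^{5/6}$ and $|\alpha-\frac34|\le c/3$, so \eqref{gm2} gives $\mathcal M\ll T^{1/2+2c+\varepsilon}$. Hence
\[
\mathcal MV^8\ll T^{\frac12+2c+\varepsilon}M^{2+2c}\le T^{1+\varepsilon}M^{1-c}\,T^{\frac{7c}2-\frac\gamma4}\le T^{1+\varepsilon}M^{1-c}.
\]
This proves \eqref{claim}.

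The twelfth moment also gives $\mathcal MV^8\ll T^{2-\gamma+\varepsilon}V^{-4}$, and
\[
\min\big(M^2V^4,\,T^{2-\gamma}V^{-4}\big)\le MT^{1-\gamma/2}\le TM^{1-c}.
\]
Thus $\mathcal MV^8\ll T^{1+\varepsilon}M^{1-c}$. Summing over the $O(\log T)$ dyadic values of $V$ proves \eqref{ZM}.
\end{proof}

In particular, the results of Section~\ref{sec:dist} hold unconditionally for $k=2,3,4$.

\section{The oscillation of the Vorono\"{\i} polynomial}\label{sec:voronoi}

On intervals of length $X^{1-1/k}$, the mean square bounds for the dyadic pieces in \eqref{maxl} have no decay that would make their sum bounded. For $F_N$ we can save a power in each piece, and then use a chaining argument. Let $Y=kX^{1/k}$ and $\tau=1/(50k)$, and put
\[
g_M(y):=\sum_{M<n\le2M}d_k(n)n^{\kappa-1}e(n^{1/k}y).
\]
Let $\mathcal B_M$ be the set of integers $0\le j\le2Y$ for which $\max_{[j,j+1]}|g_M|>M^{-\tau}$.

\begin{lem}\label{lem:blocks}
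Suppose that $1\le M\le Y^{1/2}$, or that $k=2$ and $1\le M\le Y^{6/5}$. Then $\#\mathcal B_M\ll YM^{-\tau}$.
\end{lem}

\begin{proof}
Suppose first that $M\le Y^{1/2}$. By a theorem of Robert and Sargos~\cite[Theorem~2]{RS}, the number of quadruples of integers in $(M,2M]$ with
\[
|n_1^{1/k}+n_2^{1/k}-n_3^{1/k}-n_4^{1/k}|\le1/Y
\]
is $\ll M^\varepsilon(M^2+M^{4-1/k}/Y)\ll M^{2+\varepsilon}$. Applying Lemma~\ref{lem:fejer} to the squares of $g_M$ and $g_M'$, we get
\[
\int_0^{3Y}|g_M|^4\ll YM^{-2/k+\varepsilon},\qquad\int_0^{3Y}|g_M'|^4\ll YM^{2/k+\varepsilon}.
\]
By H\"older's inequality,
\[
\sum_{0\le j\le2Y}\max_{[j,j+1]}|g_M|^4\le\int_0^{3Y}\big(|g_M|^4+4|g_M|^3|g_M'|\big)\ll YM^{-1/k+\varepsilon}.
\]
Thus $\#\mathcal B_M\ll YM^{4\tau-1/k+\varepsilon}\ll YM^{-\tau}$.

Now let $k=2$ and $M\le Y^{6/5}$, so that $\tau=1/100$. We may assume that $M$ is large. We use the unperturbed case of the large value estimate of de Faveri and Pandey~\cite[Corollary in \S1.2]{dFP}. It states that if $|a_n|\le1$, $V\ge1$ and $M\le W\le M^{4/3}$, then any $1$-spaced set of $w\in[0,W]$ on which
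\[
\Big|\sum_{M<n\le2M}a_ne\big(w\sqrt{n/M}\big)\Big|\ge V
\]
has cardinality
\begin{equation}\label{dFPlv}
\ll M^\varepsilon\big(M^2V^{-2}+M^2W^{3/4}V^{-3}+M^{5/2}W^{3/2}V^{-5}\big).
\end{equation}
The same holds for any interval of length $W$, since a translation can be absorbed into the coefficients.

For each $j\in\mathcal B_M$, choose $y_j\in[j,j+1]$ with $|g_M(y_j)|>M^{-\tau}$. The points $w_j=y_j\sqrt M$ with $j$ of a given parity are $1$-spaced. After normalizing the coefficients, we may take $V\gg M^{3/4-\tau-\varepsilon}$. With $W=M^{4/3}$, the bound \eqref{dFPlv} is $O(M^{3/4+5\tau+\varepsilon})$. Since $M^{5/6}\le Y$, the $w_j$ lie in $O(YM^{-5/6})$ intervals of length $W$. Hence
\[
\#\mathcal B_M\ll YM^{-\frac1{12}+5\tau+\varepsilon}=YM^{-\frac1{30}+\varepsilon}\ll YM^{-\tau}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:chain}
Let $N=N(X)\to\infty$ be a power of $2$. Suppose that $N\le Y^{1/2}$, or that $k=2$ and $N\le Y^{6/5}$. If $H=o(X^{1-1/k})$, then $\omega F_N$ tends to $0$ in measure.
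\end{lem}

\begin{proof}
For $X\le x\le2X$, the substitution $y=kx^{1/k}$ carries $[x,x+H]$ to an interval $I_x\subset[0,2Y]$ whose length is $o(1)$, uniformly in $x$. Fix a power of $2$, say $N_0$. By Lemma~\ref{lem:blocks}, the union of the sets $\mathcal B_M$ over dyadic $N_0\le M<N$ has $O(YN_0^{-\tau})$ elements. Since $dx/dy\asymp X/Y$, the set of $x$ for which $I_x$ meets one of the corresponding intervals $[j,j+1]$ has measure $O(XN_0^{-\tau})$.

For every other $x$ we have $F_N-F_{N_0}\ll N_0^{-\tau}$ throughout $[x,x+H]$. Also $F_{N_0}$ is a fixed Lipschitz function of $y$, so $\omega F_{N_0}(x)=o(1)$. Thus $\omega F_N(x)\ll N_0^{-\tau}+o(1)$ for these $x$. As $N_0$ can be taken arbitrarily large, the lemma follows.
\end{proof}

\section{Intervals of constant sign}\label{sec:main}

The following lemma converts our estimates into counts of intervals.

\begin{lem}\label{lem:count}
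Let $1\le H=o(X)$, and let $f$ be a real, piecewise continuous function on $[X,3X]$, which may depend on $X$. Suppose that the distribution of $f$ converges to that of $\mathbb F_k$, and that $\omega f$ tends to $0$ in measure. Fix $\lambda\ge0$. Then the set
\[
\mathcal S^\pm:=\{x\in[X,2X-H]:\ \pm f>\lambda\text{ throughout }[x,x+H]\}
\]
has measure $(p_k^\pm(\lambda)+o(1))X$. The largest number of disjoint half-open subintervals of $[X,2X]$ of length $H$ on which $\pm f>\lambda$ is $(p_k^\pm(\lambda)+o(1))X/H$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:density}, the set of $x\in[X,2X]$ with $\pm f(x)>\lambda$ has measure $(p_k^\pm(\lambda)+o(1))X$. This gives both upper bounds.

Let $\eta>0$. The set $\mathcal S^\pm$ contains every $x\in[X,2X-H]$ with $\pm f(x)>\lambda+\eta$ and $\omega f(x)\le\eta$. Its measure $|\mathcal S^\pm|$ is therefore at least $(p_k^\pm(\lambda+\eta)+o(1))X$. Letting $\eta\to0$ proves the first assertion. Finally,
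\[
\int_0^H\#\big(\mathcal S^\pm\cap(u+H\mathbb Z)\big)\,du=|\mathcal S^\pm|,
\]
so some progression $u+H\mathbb Z$ contains at least $|\mathcal S^\pm|/H$ points $x$ of $\mathcal S^\pm$. The corresponding intervals $[x,x+H)$ are disjoint.
\end{proof}

If Lemma~\ref{lem:count} applies to $f=F$, then both conclusions of Theorem~\ref{thm:RH} follow. For the second, take $\lambda=0$ and note that $\mathcal S^+\cup\mathcal S^-$ has measure $(1+o(1))X$. Lemma~\ref{lem:dist} supplies the limiting distribution in every case of Theorems~\ref{thm:RH}--\ref{thm:small}, since RH implies \eqref{moment} with $\delta=0$. It remains to show that $\omega F$ tends to $0$ in measure. For $X\le x\le2X$ we have
\[
\omega F(x)\le X^{-\kappa}\omega\Delta_k(x)+\frac HX|F(x)|,
\]
and $\|F\|\ll1$. By Chebyshev's inequality, it is therefore sufficient that
\begin{equation}\label{goal}
\|\omega\Delta_k\|^2=o(X^{1-1/k}).
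\end{equation}

\begin{proof}[Proofs of Theorems~\ref{thm:RH} and~\ref{thm:LH}]
Under the hypotheses of Theorem~\ref{thm:RH}, \eqref{goal} follows from \eqref{oscRH}. Under those of Theorem~\ref{thm:LH}, it follows from \eqref{oscgen} with $\sigma=\frac12+\delta$, $a=0$ and $T=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
For (i), let $N$ be a power of $2$ with $N\asymp X^{11/20}$. The truncated Vorono\"{\i} formula \cite[\S12.4]{Tit} gives, uniformly for $X\le x\le3X$,
\[
F(x)=F_N(x)+O(X^{1/4+\varepsilon}N^{-1/2})=F_N(x)+o(1).
\]
Since $N\le Y^{6/5}$ for large $X$, Lemma~\ref{lem:chain} shows directly that $\omega F$ tends to $0$ in measure.

For (ii), we may assume that $\xi<1/3$. By \eqref{dFPmom}, we can use \eqref{oscgen} with $\sigma=\frac12$, $a=\frac7{30}$ and $T=X^{2/3+\xi}$. This gives
\[
\|\omega\Delta_3\|^2\ll X^\varepsilon\big(X^{\frac23-\frac{23}{30}\xi}+X^{\frac23-2\xi}\big),
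\]
which implies \eqref{goal}.

Part (iii), with $c_0=\gamma/128$, follows from Lemma~\ref{lem:eighth} and Theorem~\ref{thm:LH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tong}]
In each case \eqref{moment} holds with some $\delta<1/(2k)$. Let $N$ be the largest power of $2$ not exceeding $X^{\rho/2}$. Then $N\le Y^{1/2}$, and Lemma~\ref{lem:approx} gives
\[
\|F-F_N\|^2\ll X^{-\rho^2/2}.
\]
By Lemmas~\ref{lem:dist} and~\ref{lem:chain}, Lemma~\ref{lem:count} applies to $f=F_N$ whenever $1\le H=o(X^{1-1/k})$. By the argument following Theorem~\ref{thm:RH}, there is a $c_1>0$ such that, for large $X$, we have $\pm F_N>\lambda+1$ on $\gg X^{1/k}$ disjoint subintervals of $[X,2X]$ of length $c_1X^{1-1/k}$.

On these intervals $\pm F>\lambda$ except where $|F-F_N|>1$. That exceptional set has measure $O(X^{1-\rho^2/2})$. With $c_2=\rho^2/4$, only $O(X^{1/k-c_2})$ of the intervals can meet it in measure greater than $X^{1-1/k-c_2}$. We discard those intervals.
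\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\mu(\sigma)$ be the Lindel\"of function, the infimum of the exponents $b$ such that $\zeta(\sigma+it)\ll t^b$ as $t\to\infty$. It is continuous and nonincreasing, and it satisfies $\mu(1)=0$ and $\mu(\sigma)\ge\max(0,\frac12-\sigma)$; see \cite[\S5.1]{Tit}. Let $\sigma^*\in[\frac12,1]$ be its least zero, and put $\sigma_1=\sigma^*-\xi/3$. Then $\mu(\sigma_1)>0$. We show that the theorem holds for every $k>1/\mu(\sigma_1)$.

Suppose that $\Delta_k$ changes sign in $[x,x+x^{1-\xi}]$ for all large $x$. With $H=(2X)^{1-\xi}$ and $X$ large, we then have $|\Delta_k(x)|\le\omega\Delta_k(x)$ on $[X,2X]$. Apply \eqref{oscgen} with $T=X$ and $a=2k\mu(\sigma)$, where $\sigma<\sigma^*$ is so close to $\sigma^*$ that $a<\varepsilon$. This gives
\[
\|\Delta_k\|\ll X^{\sigma^*-\xi/2+\varepsilon}.
\]
Hence $\int_1^\infty\Delta_k(x)x^{-s-1}dx$ converges absolutely for $\sigma>\sigma^*-\xi/2$. For $\sigma>1$ this integral differs from $\zeta^k(s)/s$ by a polynomial in $1/(s-1)$, and the identity persists by analytic continuation. It follows that $\zeta^k(\sigma_1+it)\ll t$ for $t\ge1$. Thus $k\mu(\sigma_1)\le1$, contrary to the choice of $k$.
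\end{proof}

\end{document}
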